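\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Faster Regular Expression Matching with Multi-Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regular expression matching problem asks whether a string $Q$ of length $n$ belongs to the language of a regular expression $R$ of length $m$. Let $k\le m$ be the number of strings in $R$, where a maximal concatenation of characters counts as one string.

We give a deterministic algorithm for general alphabets that, for any $t\geq m$, uses
\[
 O\left(\frac{nk}{\lg^2(t/m)}+t+n\right)
\]
time and $O(t)$ words of space. This replaces the factor $m\lg\lg(t/m)$ in the recent bound of Bille and G{\o}rtz [2026] by $k$. If the average length of the strings is at most $n^{1-\eps}$, the time is $O(nk/\lg^2n+n)$. For logarithmic word length, this improves the leading term of the best previous bound in terms of $k$ [Bille and Thorup, SODA 2010] by a factor $\lg n\lg\lg n$. With randomization we obtain $O(nk/\lg^2 n+n)+m^{1+o(1)}$ time for all inputs.

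The main new technique is to cut the text adaptively at positions that few occurrences of the strings cross.
\end{abstract}

\section{Introduction}
Regular expressions describe sets of strings by means of concatenation, union, and Kleene star. In the matching problem we are given an expression $R$ of length $m$ and a string $Q$ of length $n$, and we must decide whether $Q$ is in the set described by $R$.

Thompson~\cite{Thompson1968} solved the problem in $O(nm)$ time by simulating a nondeterministic automaton. Myers~\cite{Myers1992} saved a logarithmic factor by tabulating small parts of the automaton; see also~\cite{Bille2006,BFC2008}. Bille and Thorup~\cite{BT2009} tabulated short substrings of the text as well, and saved a factor $\lg^{3/2}n/\lg\lg n$. Recently, Bille and G{\o}rtz~\cite{BG2026} used tables built for the given expression to achieve, for any $t\geq m$,
\begin{equation}\label{eq:previous}
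 O\left(\frac{nm\,\lg\lg(t/m)}{\lg^2(t/m)}+t+n\right)
\end{equation}
time and $O(t)$ space.

These bounds charge for every character of $R$, although the characters often come in long strings. The expression $(\texttt{get}\mid\texttt{post})(\texttt{/archive})^*\texttt{/index.html}$, for example, is built from just four strings. Bille and Thorup~\cite{BT2010} showed that an expression with $k$ strings can be matched in
\begin{equation}\label{eq:multi}
 O\left(nk\frac{\lg w}{w}+(n+m)\lg k\right)
\end{equation}
time and $O(m)$ space, where $w$ is the word length. The two bounds are incomparable. For $w=\Theta(\lg n)$, the first saves almost two logarithmic factors from $nm$, and the second saves almost one from $nk$.

There is evidence against much larger savings. Backurs and Indyk~\cite{BI2016} ruled out a polynomial improvement over $nm$ under the orthogonal vectors hypothesis, and Abboud and Bringmann~\cite{AB2018} ruled out a saving of $\lg^{7+\eps}n$ under the formula-SAT hypothesis. Since $k\le m$, both results also limit bounds in terms of $nk$.

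\subsection{Setup and Results}
We write $\lg x=\log_2(2+x)$. The model is the word RAM with $w\geq\lg(n+m)$ and the usual arithmetic and bitwise instructions. A character fits in a word. The input is read-only and does not count towards the space. We show that two full logarithmic factors can be saved from $nk$.

\begin{theorem}\label{thm:main}
Let $R$ be a regular expression of length $m$ with $k$ strings, and let $Q$ be a string of length $n$. For every integer $t\geq m$, we can decide deterministically whether $Q$ matches $R$ in
\[
 O\left(\frac{nk}{\lg^2(t/m)}+t+n\right)
\]
time and $O(t)$ words of space.
\end{theorem}

For every $t$, this improves the leading term of~\eqref{eq:previous} by a factor $(m/k)\lg\lg(t/m)$ in the same space. Fix $\eps>0$. If $m\le n^{1-\eps}$, then $t=n$ gives $O(nk/\lg^2n+n)$ time and $O(n)$ space. With $t=\lceil mn^{\eps/2}\rceil$, we get the same time whenever $m/k\le n^{1-\eps}$. For $w=\Theta(\lg n)$, this improves the leading term of~\eqref{eq:multi} by a factor $\lg n\lg\lg n$. Randomization removes the condition on $m/k$.

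\begin{theorem}\label{thm:random}
For all $n$, $m$, and $k$, we can decide whether $Q$ matches $R$, with error probability at most $1/(n+m)$, in time
\[
 O\left(\frac{nk}{\lg^2n}+n\right)+m\,2^{O((\lg\lg m)^2)}.
\]
\end{theorem}

We leave open whether the last term can be reduced to $O(m)$. We also note that for $k=\Theta(m)$ our gain over~\eqref{eq:previous} is only the factor $\lg\lg(t/m)$.

\subsection{Techniques}
From Bille and G{\o}rtz~\cite{BG2026} we take the division of the automaton into groups, the use of tables that depend on $R$, and the propagation of sets of text positions up and down a tree. From Bille and Thorup~\cite{BT2010} we take the idea of finding the strings by multi-string matching and storing one bit for each unfinished occurrence. We call such an occurrence a \emph{token}. Let $y=\Theta(\lg(t/m))$. To save a factor $y^2$ in a group with $x$ strings, we may touch only $O(x)$ bits for every $y$ characters. However, a single string can have as many tokens as it has characters.

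We therefore let each group choose where to cut the text. Essentially, it cuts after $j$ characters as soon as there are $O(xj/y)$ tokens. This rule bounds the total number of tokens at the cuts. It also bounds the size of the tables: a stretch without cuts is covered by many strings of the group, and we deduce that the number of such stretches of length at most $y$ is $2^{O(y)}$ times a polynomial in $x$, whatever the alphabet. If no cut is found within $y$ characters, we show that the text is periodic up to a position with $O(x)$ tokens. We cross the periodic stretch without writing down the tokens inside it.

Our cuts are related in spirit to string synchronizing sets~\cite{KK2019}. Dudek, Gawrychowski, Gourdel, and Starikovskaya~\cite{DGGS2022} earlier related matching on periodic text to walks of a given weight, in order to save space in the streaming model. For periodic text we also use online convolution~\cite{FS1974}, the description of unary languages by arithmetic progressions~\cite{Chrobak1986}, and shortest paths on residue classes~\cite{Nijenhuis1979}.

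\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and lists standard tools. Section~\ref{sec:automata} prepares the automaton, and Section~\ref{sec:cuts} cuts the text into segments. Section~\ref{sec:simulation} reduces matching to a problem on one group and one segment, which we solve in Section~\ref{sec:segments}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:full} and Theorem~\ref{thm:random} in Section~\ref{sec:long}.

\subsection{AI Declaration}
The results and the text of this paper were produced by an AI system.

\section{Regular Expressions and Finite Automata}\label{sec:prelim}
\paragraph{Strings}
Position $i$ of a string $s$ is the boundary after its $i$th character, and $s(i,j]=s[i+1]\cdots s[j]$. An integer $p\geq1$ is a \emph{period} of $s$ if $s[i]=s[i+p]$ whenever both are defined. A string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$~\cite{FW1965}. A nonempty string is \emph{primitive} if it is not a power of a shorter string. Every primitive string has an \emph{unbordered} rotation, that is, one in which no nonempty proper prefix is also a suffix~\cite{Lothaire}.

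\paragraph{Regular Expressions}
In the parse tree of $R$, flatten nested concatenations and merge neighboring leaves of each concatenation into one leaf. The labels of the resulting $k$ leaves are the \emph{strings} of $R$. They may be empty, and we count them with multiplicity. Replace $(S^*)^*$ by $S^*$ and make the tree binary again. This takes $O(m)$ time and gives a parse tree with $O(k)$ nodes.

\paragraph{Thompson's Automata}
We use Thompson's construction with string labels. Each node $v$ has two states $\theta_v,\phi_v$ and \emph{owns} some transitions. A leaf owns a transition $\theta_v\to\phi_v$ labeled by its string. The other nodes own $\epsilon$-transitions. A concatenation with children $a,b$ owns $\theta_v\to\theta_a$, $\phi_a\to\theta_b$, and $\phi_b\to\phi_v$. A union or star owns $\theta_v\to\theta_a$ and $\phi_a\to\phi_v$ for each child $a$, and a star also owns $\theta_v\to\phi_v$ and $\phi_a\to\theta_a$. If $\theta,\phi$ are the states of the root, then $Q$ matches $R$ exactly when some path from $\theta$ to $\phi$ spells $Q$.

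\paragraph{Standard Tools}
A linear-space dictionary on $N$ keys with constant lookup time can be built deterministically in $O(N\lg N)$ time~\cite{HMP2001}. With such dictionaries, the Aho--Corasick automaton~\cite{AC1975} for $b$ strings of total length $\mu$ takes $O(\mu)$ space and $O(\mu\lg b)$ construction time. It finds the longest string ending at each text position in amortized constant time, and lists all occurrences in constant time each.

Over any commutative ring, polynomials of degree at most $N$ can be multiplied in $O(N\lg^2N)$ operations~\cite{CK1991}. The same bound holds for division with remainder by a polynomial with leading coefficient $\pm1$~\cite[Chapter~9]{GG2013}. Our ring is always the integers modulo a power of two with $O(w)$ bits, chosen larger than the counts we want to compute.

Finally, we use the Four Russians technique for Boolean matrix-vector products~\cite{ADKF1970,Williams2007}. Vectors are stored in chunks of $y=O(w)$ bits.

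\begin{lemma}\label{lem:tiles}
An $a'\times a$ Boolean matrix can be preprocessed in $O(2^y(1+aa'))$ time and space so that its product with a vector takes $O((1+a/y)(1+a'/y))$ time. The corresponding time bound holds for each leading submatrix. If the matrix only copies some entries of the vector to new places, preserving their order, the time is $O(1+(a+a')/y)$.
\end{lemma}
\begin{proof}
Cut the matrix into $y\times y$ tiles and tabulate the product of each nonzero tile with all $2^y$ chunks. A product takes one lookup and one OR per nonzero tile. In the last case the nonzero tiles lie on a monotone staircase.
\end{proof}

\section{Automata Techniques}\label{sec:automata}
Through Section~\ref{sec:segments} we fix integers $y,\lambda,X$ with
\begin{equation}\label{eq:parameters}
 2\le y\le\lambda,\qquad \lg m\le\lambda=O(w),\qquad \lambda^7\le X\le2^{O(\lambda)},
\end{equation}
and we set $P=y^2$ and $h=2P+1$. We also replace $R$ by ${\vdash}R{\dashv}$ and $Q$ by ${\vdash}Q{\dashv}$, where $\vdash$ and $\dashv$ are new characters with their own leaves. This changes $n,m,k$ by $O(1)$.

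\subsection{Clusters and Groups}
A \emph{cluster} is a connected set of tree nodes. We need a weighted form of a standard tree partition~\cite{Frederickson1997}.

\begin{lemma}\label{lem:clusters}
Consider a binary tree with nonnegative node weights of sum $W$, and let $B\geq1$. In linear time we can partition the tree into clusters such that each cluster is adjacent to at most three others and is either a single node or has weight less than $B$. There is one cluster if $W<B$, and there are $O(W/B)$ clusters otherwise.
\end{lemma}
\begin{proof}
Working bottom-up, select a node if its subtree, minus the subtrees of the nodes selected earlier, has weight at least $B$. At most $W/B$ nodes are selected, and each component of the remaining nodes has weight less than $B$. Now also select all lowest common ancestors of selected nodes, which at most doubles their number. The clusters are the selected nodes and the components of the rest. Each such component has at most one selected node directly below it.
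\end{proof}

The transitions of a cluster of the parse tree are those owned by its nodes, and its states are their endpoints. We will use the following \emph{separation property}: the transitions on the two sides of the tree edge above a node $v$ have only the states $\theta_v$ and $\phi_v$ in common.

Apply Lemma~\ref{lem:clusters} to the parse tree with unit weights and $B=X$, and call the clusters \emph{groups}. A state that belongs to two groups is a \emph{port}. Either there is one group and there are no ports, or there are $O(k/X)$ groups with at most six ports each.

\subsection{Splitting Long Strings}
We call a string \emph{periodic} if it has a period at most $P$. A \emph{window} is a substring of length $h$.

\begin{lemma}\label{lem:windows}
If $|s|\geq h$ and all windows of $s$ are periodic, then $s$ is periodic.
\end{lemma}
\begin{proof}
Suppose $s(0,i]$ has period $p\le P$, where $h\le i<|s|$. The window ending at $i+1$ has a period $p'\le P$. Then $s(i-2P,i]$ has period $\gcd(p,p')$, so $s[i+1]=s[i+1-p']=s[i+1-p]$. The claim follows by induction.
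\end{proof}

We divide each nonempty string of $R$ into at most three \emph{pieces}. If it has no nonperiodic window, it is one piece. Otherwise, the \emph{middle piece} runs from the start of its first nonperiodic window to the end of its last one, and the nonempty parts before and after are pieces as well. A piece is \emph{long} if its length exceeds $2h$. We call a long middle piece \emph{sparse}. By Lemma~\ref{lem:windows}, all other long pieces are periodic.

We further divide each long piece into a \emph{head} of length $h$, a \emph{body}, and a \emph{tail} of length $h$, and call these sparse or periodic according to the piece. The transition of the leaf is replaced by a path of at most nine transitions, one per part, all owned by the leaf. A transition is \emph{short} if it is neither a body nor an $\epsilon$-transition. Its label has length at most $2h$.

Sparse heads and tails are nonperiodic windows. Hence the occurrences in $Q$ of any one sparse head, tail, or piece are more than $P$ positions apart, and there are at most $n/P$ of them.

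For a group, let $x=O(X)$ be its number of transitions, and let $\mu$ be one plus the total length of its labels. Summed over the groups, these quantities are $O(k)$ and $O(m)$. The splitting takes $\mu X^{O(1)}$ time per group.

\section{Cutting the Text}\label{sec:cuts}
In this section we fix a group and compute a partition of $Q$ for it.

\subsection{Tokens and Contexts}
An \emph{occurrence} of a transition from $v$ to $v'$ with label $s$ is an edge $(v,i)\to(v',j)$ such that $Q(i,j]=s$. It \emph{crosses} position $c$ if $i<c\le j$. A \emph{token at $c$} is an occurrence of a short transition of the group that crosses $c$. Let $a(c)$ be the number of tokens at $c$. We order them by the left-to-right order of their labels in $R$, and then by their starting positions.

Let $\F$ consist of all substrings of length at most $2h$ of the short labels and the periodic long pieces of the group, together with $\epsilon$. This set is closed under taking substrings, and $|\F|=O(xP^2)$. A position $c$ is
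\begin{itemize}
\item \emph{repetitive} if $Q(c-2|u|,c+2|u|]=u^4$ for some string $u$ with $1\le|u|\le P$ and $u^2\in\F$, which we call a \emph{witness};
\item \emph{deep} if $Q(c-2P,c+2P]$ is periodic and belongs to $\F$.
\end{itemize}
Every deep position is repetitive, and every repetitive position has a primitive witness. Positions $1$ and $n$ are not repetitive, and each has at most one token.

The \emph{context} of $c$ is the pair formed by the longest suffix of $Q(0,c]$ in $\F$ and the longest prefix of $Q(c,n]$ in $\F$. It determines the tokens at $c$ (with positions relative to $c$), the witnesses of $c$, and whether $c$ is deep. We tabulate this information for all $X^{O(1)}$ contexts.

We can generate the contexts from left to right in $O(n)+X^{O(1)}$ time and $X^{O(1)}$ space. As in~\cite{BT2009}, a dictionary maps the characters in $\F$ to small codes and all other characters to one extra code. The first component of the context of $c+1$ is determined by that of $c$ and the code of $Q[c+1]$, so it takes one table lookup. The second components are computed symmetrically, $2h$ at a time, by a backward scan that starts $2h$ positions further to the right.

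\subsection{Repetitive Positions}
\begin{lemma}\label{lem:few}
If $c$ is not repetitive, then $a(c)\le5x$.
\end{lemma}
\begin{proof}
Suppose a short transition with label $s$ has tokens at $c$ starting at $i_1<\dots<i_6$. Let $p$ be the smallest period of $s$. The occurrences overlap, so consecutive starting positions differ by at least $p$. Thus $5p\le|s|-1\le4P+1$, and $p\le P$. Moreover, $i_3\le i_6-3p<c-2p$ and $i_3+|s|\geq i_1+|s|+2p\geq c+2p$. Hence $Q(c-2p,c+2p]$ is a substring of $s$, and $c$ is repetitive.
\end{proof}

Neighboring repetitive positions may have unrelated witnesses. Nevertheless, an interval of repetitive positions has a single period.

\begin{lemma}\label{lem:run}
Suppose $g+1<g'$ and all positions strictly between $g$ and $g'$ are repetitive. Let $p$ be the maximum length of a primitive witness of these positions. Then $Q(g,g'+p]$ has period $p$, and all its substrings of length $p$ are in $\F$.
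\end{lemma}
\begin{proof}
Let $u$ be a primitive witness of length $p$ at a position $b$ with $g<b<g'$. Extend $Q(b-2p,b+2p]$ to a maximal substring $Q(\alpha,\beta]$ with period $p$. Its substrings of length $p$ are substrings of $u^2$ and hence are in $\F$. It remains to show that $\alpha\le g$ and $g'+p\le\beta$.

Let $v$ be an unbordered rotation of $u$. Choose $e$ with $\beta-2p<e\le\beta-p$ and $Q(e,e+p]=v$. Then $e>b$, and therefore $Q(e-p,e]=v$ as well. Suppose $e<g'$. Then $e$ has a primitive witness of length at most $p$. This witness is both a prefix and a suffix of $v$, so it equals $v$. Hence $Q(e,e+2p]=v^2$, and the period $p$ continues beyond $\beta$, a contradiction. Thus $g'\le e\le\beta-p$. The symmetric argument, with $\alpha+p\le e<\alpha+2p$, gives $g\geq\alpha$.
\end{proof}

\subsection{Segments}
We now choose \emph{cuts}. The first cut is $1$ and the last is $n$. If $c<c'$ are consecutive cuts, the positions $c,\dots,c'-1$ form the \emph{segment} $[c,c')$. Given a cut $c<n$, proceed as follows.
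\begin{enumerate}
\item Look for the smallest $j\in\{1,\dots,y\}$ such that either $c+j=n$, or $c+j$ is not deep and
\[
 a(c+j)\le5xj/y.
\]
If there is such a $j$, cut at $c+j$ and call $[c,c+j)$ a \emph{block}.
\item Otherwise $c+y$ is repetitive by Lemma~\ref{lem:few}. Let $g<c+y<g'$ be the nearest nonrepetitive positions. If $g>c$, cut at $g$ and call $[c,g)$ a block. In either case, cut at $g'$ and call $[\max\{c,g\},g')$ a \emph{run}.
\end{enumerate}
One scan of the contexts produces the segments in order, together with the contexts of their cuts and the period $p$ that Lemma~\ref{lem:run} gives for each run.

\begin{lemma}\label{lem:cuts}
The cuts have the following properties.
\begin{enumerate}
\item[(i)] Every cut has at most $5x$ tokens, and the sum of $a(c)$ over all cuts is $O(1+xn/y)$.
\item[(ii)] In an occurrence in $Q$ of a periodic long piece, the body crosses no cut.
\item[(iii)] Every occurrence of a sparse head or tail crosses a cut.
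\end{enumerate}
\end{lemma}
\begin{proof}
Except at $n$, the first rule advances $j$ positions and creates a cut with at most $5xj/y$ tokens. The second rule advances more than $y$ positions and creates at most two cuts, each with at most $5x$ tokens. This proves (i). In (ii), every position crossed by the body is deep, and no cut is deep. For (iii), a nonperiodic window cannot lie in a block, which has length at most $y<h$, or in a run, which is periodic.
\end{proof}

\subsection{The Number of Distinct Blocks}
\begin{lemma}\label{lem:count}
As $[c,c')$ ranges over the blocks, there are at most $y(5e)^y|\F|$ distinct strings $Q(c,c'-1]$.
\end{lemma}
\begin{proof}
For $0\le j<y$, let $\Z_j$ be the set of strings $Q(c,c+j]$ such that a block of length greater than $j$ starts at $c$. Consider such a string $z$ that is not in $\F$. Since $j\le2P$, position $c+j$ is not deep. As it was not chosen by the first rule, it has more than $xj/y$ tokens.

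Each of these tokens starts at $c+j-r$ for some $1\le r<j$, for otherwise $z$ would be a substring of a short label. Since $\sum_{r\geq1}2^{-r}=1$, more than $2^{-r}xj/y$ of them have the same value $r$, for some $r$. These belong to distinct transitions, whose labels all begin with the last $r$ characters of $z$. Fewer than $2^ry/j$ strings of length $r$ can be prefixes of that many labels. The first $j-r$ characters of $z$ form a string in $\Z_{j-r}$. Therefore, for $j\geq1$,
\[
 |\Z_j|\le|\F|+\frac yj\sum_{r=1}^{j-1}2^r|\Z_{j-r}|.
\]
We show by induction that $|\Z_j|\le|\F|\,5^jy^j/j!$, which is clear for $j=0$. The quantity $y^i/i!$ is at least $1$ and nondecreasing for $0\le i\le y$. Hence
\[
 |\Z_j|\le|\F|\,5^j\frac{y^j}{j!}\Bigl(\frac15+\sum_{r\geq1}(2/5)^r\Bigr)\le|\F|\,5^j\frac{y^j}{j!}.
\]
Now use $y^j/j!\le e^y$ and sum over $j$.
\end{proof}

\section{Simulation Across Groups}\label{sec:simulation}
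Define a graph $\Gamma$ whose vertices are the pairs $(v,i)$ of a state and a position. Its edges are
\begin{itemize}
\item all occurrences of short transitions and $\epsilon$-transitions,
\item the occurrences of periodic bodies that cross no cut of their group, and
\item the occurrences of sparse bodies that are preceded by their head and followed by their tail.
\end{itemize}
A vertex is \emph{active} if it is reachable from $(\theta,0)$, and a token is active if its start vertex is. On an accepting path each body lies between its head and its tail. By Lemma~\ref{lem:cuts}(ii), $Q$ therefore matches $R$ exactly when the token of $\dashv$ at position $n$ is active. The \emph{token vector} at a cut has one bit per token, telling whether it is active. At position $1$ the only token is that of $\vdash$, and it is active.

\subsection{The Segment Problem}
Consider a group and one of its segments $[c,c')$. A token at both $c$ and $c'$ is \emph{passing}. The other tokens at $c$ are \emph{entering}, and the other tokens at $c'$ are \emph{leaving}. The \emph{local graph} has the vertices $(v,i)$ with $v$ in the group and $c\le i<c'$. Its edges are the edges of $\Gamma$ between these vertices that belong to the group and are not sparse bodies. A vertex is \emph{marked} if it is reachable in the local graph from the end of an active entering token or from an active port vertex.

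In the \emph{segment problem} we are given the token vector at $c$ and must do the following.
\begin{enumerate}
\item For $i=c,\dots,c'-1$ in turn, \emph{report} each port $v$ such that $(v,i)$ is reachable in the local graph from the end of an active entering token or from an active port vertex at a position less than $i$. After the report we are told which port vertices at position $i$ are active.
\item Output a vector on the tokens at $c'$. A passing token keeps its bit, and a leaving token gets the bit $1$ exactly when its start vertex is marked.
\end{enumerate}

\subsection{Correctness}
\begin{lemma}\label{lem:correct}
(i) A vertex of a local graph whose state is not the end of a sparse body is active if and only if it is marked. (ii) For $1\le i<n$, a port vertex $(v,i)$ is active if and only if $v$ is reachable by $\epsilon$-transitions from a port that some group reports at $i$.
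\end{lemma}
\begin{proof}
Marked and reported vertices are clearly active. For the converse in (i), take a path from $(\theta,0)$ to the vertex, and consider its longest suffix in the local graph. Since $c\geq1$, some edge $f$ precedes this suffix. If $f$ belongs to another group, the suffix starts at an active port vertex. Suppose $f$ belongs to the group. If it were a sparse body, the path would continue with the tail. That edge would lie in the local graph, contrary to Lemma~\ref{lem:cuts}(iii). So $f$ crosses $c$ and is not a body, which makes it an active entering token.

For (ii), take a path to $(v,i)$, and let $(v',i)$ be its first port vertex at position $i$. After this vertex the path uses only $\epsilon$-transitions. Apply the argument above to the part of the path that ends at $(v',i)$, in the group of its last edge. If $f$ belongs to another group, the suffix is nonempty and starts at a port vertex, whose position is less than $i$ by the choice of $v'$. Otherwise $f$ is an active entering token. In both cases $v'$ is reported.
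\end{proof}

\begin{lemma}\label{lem:reduction}
We can decide whether $Q$ matches $R$ by solving the segment problem once for each group and each of its segments. The remaining work takes $O(n+xn/y^2)+\mu X^{O(1)}$ time and $\mu X^{O(1)}$ space per group.
\end{lemma}
\begin{proof}
All groups move through $Q$ together, each using its own segments. We precompute a graph on the ports, with an edge whenever there is an $\epsilon$-path within a group. It has $O(1)$ edges per group. At each position we search this graph from the reported ports. By Lemma~\ref{lem:correct}(ii), this finds the active port vertices.

By Lemma~\ref{lem:correct}(i), the output for a segment $[c,c')$ is the token vector at $c'$, except on leaving tokens of sparse tails. Such a token is active exactly when it completes an occurrence of its piece whose head token is active. By Lemma~\ref{lem:cuts}(iii), that head was a leaving token at an earlier cut.

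For each sparse piece $s$ we keep an array of $|s|$ bits. When its head is a leaving token starting at position $i$, we store the bit of the token in entry $i\bmod|s|$. When its tail is a leaving token ending at position $j$, we test whether $s$ occurs at $i=j-|s|$. If so, we copy entry $i\bmod|s|$ to the token. This entry has not been overwritten, since all heads stored so far start before $c'\le i+|s|$. For the test, we run an Aho--Corasick automaton for the sparse pieces up to position $\min\{n,c'+2P\}$ and remember the last two occurrences of each piece. Two suffice because $c'\le j\le c'+2P$ and occurrences are more than $P$ apart.

The tokens of sparse heads and tails are stored with each context, sorted by decreasing starting position, so the leaving ones can be listed in constant time each. In total there are $O(xn/P)=O(xn/y^2)$ occurrences of sparse heads, tails, and pieces, and each costs constant time.
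\end{proof}

\section{Computing Segment Transitions}\label{sec:segments}
Fix a group. This section proves the following bound.

\begin{lemma}\label{lem:segment}
With tables and buffers that take $\mu2^{O(y)}X^{O(1)}$ time and space in total, the segment problem for a segment $[c,c')$ of length $\ell$ can be solved in time
\begin{equation}\label{eq:budget}
 O\left(\ell+\frac{x\ell}{y^2}+\frac{a(c)+a(c')}{y}\right),
\end{equation}
plus $O(\ell\lambda^5)$ if the group has ports.
\end{lemma}

Reachability distributes over unions of sources. We may therefore treat four kinds of paths separately: from tokens to ports, from ports to ports, from ports to tokens, and from tokens to tokens. The first kind is handled at the start of the segment and the last two at its end. Only the second must be handled online.

Let $\ell_0=Xy^2$ and $\ell_1=\mu X^{C_1}$, for a constant $C_1\geq2$ chosen in Section~\ref{sec:large}. A segment is \emph{small} if $\ell\le\ell_0$, \emph{medium} if $\ell_0<\ell\le2\ell_1$, and \emph{large} otherwise. Medium and large segments are runs, and they have no passing tokens since $\ell_0>2h$.

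\subsection{Encoding and Tabulation}\label{sec:tables}
The \emph{type} of a small segment consists of the contexts of $c$ and $c'$ and the string $Q(c,c'-1]$. Up to a shift of positions, it determines the local graph and the tokens at both cuts. By Lemmas~\ref{lem:run} and~\ref{lem:count}, there are $2^{O(y)}X^{O(1)}$ types. All characters of $Q(c,c'-1]$ are in $\F$, since each position inside a segment is repetitive or has a token. We keep the types seen so far in a trie whose nodes are arrays indexed by character codes or contexts. Finding the type thus takes $O(\ell)$ time. When a type first appears, we compute the reachability relation of its local graph and the tables of Section~\ref{sec:small}, in $2^yX^{O(1)}$ time.

Next, let $u\in\F$ have length $p$ with $1\le p\le P$. Let $\Gamma_u$ be the graph of all occurrences of the transitions of the group, other than sparse bodies, in the two-way infinite text $\cdots uuu\cdots$, where a copy of $u$ starts at position $0$. This graph is invariant under shifts by $p$. For a run with period $p$, take $u=Q(c,c+p]$, which is determined by $p$ and the context of $c$. After a shift, the local graph is the subgraph of $\Gamma_u$ induced by positions $0,\dots,\ell-1$. Edges never go backwards, so reachability between these vertices is the same in both graphs.

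For each $u$, we search $\Gamma_u$ from every vertex at positions $0,\dots,p-1$, up to a distance of $2\ell_1$ positions. This takes $\mu X^{O(1)}$ time and space. Afterwards, reachability in $\Gamma_u$ over at most $2\ell_1$ positions can be tested in constant time.

\subsection{Paths Between Ports}\label{sec:ports}
In a block we test all $O(\ell^2)$ pairs of port vertices, in $O(\ell y)$ time. In a run of length $\ell\le2\ell_1$ we use online convolution~\cite{FS1974}, with positions numbered from $0$.

Just before the report at $i\geq1$, let $2^b$ be the largest power of two dividing $i$. We account for all paths from active port vertices in $[i-2^b,i)$ to port vertices in $[i,i+2^b)$. Fix ports $v,v'$ and a residue $r$ modulo $p$. The required positions of $v'$ are sums $i'+d$, where $(v,i')$ is active, $i'\equiv r\pmod p$, and $(v,r)$ reaches $(v',r+d)$ in $\Gamma_u$ with $d<\min\{2^{b+1},\ell\}$. One product of polynomials of degree $O(2^b)$ finds all these sums.

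A pair of positions $i'<j$ is covered at the number $i\in(i',j]$ that is divisible by the highest power of two, and thus in time for the report at $j$. There are $O(\lambda)$ values of $b$, each costing $O(P\ell\lambda^2)$ time over the run. The total is $O(\ell\lambda^5)$.

\subsection{Small Segments}\label{sec:small}
Put $a=a(c)+a(c')\le10x$. Extracting the entering tokens, copying the passing tokens, and inserting the leaving tokens into the output all preserve order. By Lemma~\ref{lem:tiles} they take $O(1+a/y)$ time. The paths from tokens to ports and from ports to tokens are described by two matrices with dimensions $O(a)$ and $O(\ell)$. Applying them takes $O((1+a/y)(1+\ell/y))$ time, which is within~\eqref{eq:budget}.

It remains to handle paths from tokens to tokens. Give each leaf of the group a weight equal to its number of entering and leaving tokens, and give the other nodes weight $0$. Let $W\le a$ be the total weight. At most one occurrence of a transition starts at any position, and at most one ends there, so each weight is $O(\ell)$. Apply Lemma~\ref{lem:clusters} to the group with $B=\max\{\ell,y\}$. Each cluster has weight $O(B)$, and its tokens form $O(1)$ intervals in the token order. The partition depends only on the type. If $W<B$, we use a single matrix, in $O((1+W/y)^2)=O(1+aB/y^2)$ time.

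Otherwise we make two passes over the tree of clusters, as in~\cite{BG2026}. For adjacent clusters $A,A'$, consider the $2\ell$ vertices whose states they share. Let $Z_{A\to A'}$ be the set of those that are reachable from an active entering token on the side of $A$. Here and below, reachability refers to the whole local graph. By the separation property, a path to a state of $A$ from a token on the side of a neighbor $A''$ contains a vertex of $Z_{A''\to A}$. Thus $Z_{A\to A'}$ consists of the shared vertices reachable from
\[
 \{\text{ends of active entering tokens of }A\}\ \cup\bigcup_{A''\ne A'}Z_{A''\to A},
\]
where $A''$ ranges over the neighbors of $A$. We compute these sets first towards the root and then away from it. Taking the union over all neighbors of $A$ gives, in the same way, the leaving tokens of $A$ whose start vertices are reachable.

Each cluster needs $O(1)$ products with $O(B)\times O(B)$ matrices that depend only on the type. The time is $O((W/B)(B/y)^2)=O(aB/y^2)$. Since $B\le\ell+y$, this is within~\eqref{eq:budget}.

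\subsection{Medium Segments}\label{sec:medium}
For paths from tokens to tokens we test all pairs. This takes $O(x^2)=O(x\ell/y^2)$ time, because $x=O(X)$ and $\ell>Xy^2$.

For paths from tokens to ports, take the reachability matrix in $\Gamma_u$ from the tokens at $c$ to the port vertices in the $2\ell_1$ positions starting at $c$, ordered by position. It depends only on $p$ and the context of $c$, and not on $\ell$. We apply its first $O(\ell)$ rows using Lemma~\ref{lem:tiles}. Symmetrically, take the matrix from the port vertices in the $2\ell_1$ positions before $c'$, ordered backwards, to the tokens at $c'$. It depends only on $p$ and the context of $c'$, and we apply its first $O(\ell)$ columns. Both products take $O(\ell+x\ell/y^2)$ time.

We call these the \emph{long matrices}. There are $X^{O(1)}$ of them, and their tables take $\mu2^yX^{O(1)}$ time and space.

\subsection{Large Segments}\label{sec:large}
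A large segment is too long for our tables. We need the following lemma instead.

\begin{lemma}\label{lem:progressions}
Let $d_1,\dots,d_\nu\le D$ be positive integers. Each of the following tasks takes $O((\ell+\nu^3D)\lg^2(\nu D))$ time.
\begin{enumerate}
\item[(a)] We are given, for each $i$, infinite arithmetic progressions of nonnegative integers with difference $d_i$, at most one per residue class. Find the union of all progressions within $[0,\ell)$.
\item[(b)] Given a set $I\subseteq[0,\ell)$, find for each $i$ the smallest element of $I$ in each residue class modulo $d_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We process $[0,\ell)$ in intervals of length $E=\nu^2D$. Let $\Pi=\prod_i(1-\xi^{d_i})$, a polynomial in $\xi$ of degree at most $\nu D$. Multiplication and division by a binomial take linear time. Hence we can compute $\Pi$, all $\Pi_i=\Pi/(1-\xi^{d_i})$, and $\Pi^{-1}\bmod\xi^E$ in $O(\nu E)$ time.

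For (a), we list the terms of each progression explicitly in the interval where it starts. This costs $O(E/d_i)$ per progression and $O(\nu E)$ overall. In a given interval, the terms of the progressions that started earlier are counted by the first $E$ coefficients of
\[
 \sum_i\frac{A_i}{1-\xi^{d_i}}=\Pi^{-1}\sum_iA_i\Pi_i,
\]
where $A_i$ has degree less than $d_i$ and records their first terms in the interval. The right side takes $\nu$ products of degree $O(\nu D)$ and one of degree $O(E)$, that is, $O(E\lg^2E)$ time.

For (b), reduce the characteristic polynomial of $I$ in the interval modulo $\Pi$, and reduce the remainder modulo each $1-\xi^{d_i}$. This takes $O(E\lg^2E)$ time and counts the elements in every residue class. The first time a class has a nonzero count, we scan it within the current interval. The scans take $O(\nu E)$ time overall.
\end{proof}

Divide a large segment into \emph{rounds} with lengths between $\ell_1$ and $2\ell_1$. The \emph{seeds} of the first round are the ends of the active entering tokens. The seeds of a later round are the ends of the edges of the local graph that enter the round from a marked vertex. Labels are shorter than $\mu$. Hence the seeds lie in the first $\mu$ positions of their round, and the marked vertices in its last $\mu$ positions determine the next seeds or, after the last round, the output.

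Paths between ports within a round are handled as in Section~\ref{sec:ports}. Two tasks remain: to find the port vertices reachable from the seeds, and to find the marked vertices in the last $\mu$ positions.

\paragraph{Pumping.}
Reduce the positions of $\Gamma_u$ modulo $p$, and weight each edge by the length of its label. This gives a graph with $\nu=X^{O(1)}$ vertices. Put $D=2\nu\mu$. Call a vertex $z$ of this graph \emph{cyclic} if it lies on a closed walk of positive weight. By going from $z$ to a positive edge and back along simple paths, we find such a walk of weight $d_z\le D$. Note that $p$ divides $d_z$. We use two facts.
\begin{enumerate}
\item[(P1)] A path in $\Gamma_u$ that advances at least $D-\mu$ positions passes through a cyclic vertex. Indeed, it has at least $\nu$ positive edges, and so two of the vertices consisting of its start and the ends of these edges coincide modulo $p$.
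\item[(P2)] If there is a path through $z$ from $(v,i)$ to $(v',j)$, there are also such paths from $(v,i)$ to $(v',j+d_z)$ and from $(v,i-d_z)$ to $(v',j)$. To see this, insert the closed walk, and shift for the second claim.
\end{enumerate}
For a set $Z$ of vertices, let $U_z(Z,v')$ be the set of positions $j$ such that $(v',j)$ is reachable from $Z$ through $z$. By (P2), it is a union of infinite progressions with difference $d_z$, at most one per residue class. We find their first terms with Dijkstra's algorithm. Its vertices are triples of a state, a position modulo $d_z$, and a flag recording whether $z$ has been visited. Each source has its position as initial distance. For all $z$ and $v'$ together, this takes $(|Z|+\mu)X^{O(1)}$ time.

\paragraph{Ports reachable from the seeds.}
Let $Z$ be the set of seeds. We search the first $D$ positions of the round directly. By (P1), a later vertex $(v',j)$ is reachable exactly when $j\in\bigcup_zU_z(Z,v')$. For each port $v'$ we compute this union by Lemma~\ref{lem:progressions}(a).

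\paragraph{Marked vertices at the end of the round.}
We search directly from the active port vertices in the last $D$ positions. By (P1), a path from a seed or an earlier port vertex to the last $\mu$ positions passes through some cyclic $z$. If it starts at an active port vertex $(v,i)$, then by (P2) we may start it instead at the first active $(v,i')$ of the round with $i'\equiv i\pmod{d_z}$. Lemma~\ref{lem:progressions}(b) finds these first vertices for all $v$, $z$, and residues. Let $Z$ consist of them and the seeds, so that $|Z|\le\mu X^{O(1)}$. The remaining marked vertices are read off from the sets $U_z(Z,v')$.

\medskip
Apart from Section~\ref{sec:ports}, a round takes $\mu X^{O(1)}$ time, with an exponent independent of $C_1$, plus $O(\ell_1\lambda^2)$ if there are ports. Choose $C_1$ so large that the first term is $O(\ell_1)$ and $\ell_1\geq2D$. Then a large segment takes $O(\ell)$ time without ports and $O(\ell\lambda^5)$ time with ports. We store only the current round, so the space is $\mu X^{O(1)}$. All weights and coefficients have $O(\lambda)$ bits. This completes the proof of Lemma~\ref{lem:segment}.

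\section{The Full Algorithm}\label{sec:full}
We first add up the costs. By Lemma~\ref{lem:cuts}(i), the sum of~\eqref{eq:budget} over the segments of a group is $O(n+xn/y^2)$. There are $O(1+k/X)$ groups. If there are ports, there are $O(k/X)$ groups, and the additional time is $O(nk\lambda^5/X)=O(nk/y^2)$ by~\eqref{eq:parameters}. Lemmas~\ref{lem:reduction} and~\ref{lem:segment} therefore give a constant $C\geq1$ such that matching takes
\begin{equation}\label{eq:total}
 O\left(\frac{nk}{y^2}+n+m2^{Cy}X^C\right)\text{ time and }O\left(m2^{Cy}X^C\right)\text{ space.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t>nm$, Thompson's algorithm suffices. So assume $t\le nm$, and let $L=\lg(t/m)$ and $\lambda=\ceil{\lg t}$. Then $2\le\lambda=O(w)$.

\medskip\noindent\textbf{Case 1: $L\geq14C\log_2\lambda$.}
Set $y=\floor{L/(2C)}$ and $X=\lambda^7$. Then~\eqref{eq:parameters} holds, $y=\Theta(L)$, and $m2^{Cy}X^C\le m2^L=O(t)$. The claim follows from~\eqref{eq:total}.

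\medskip\noindent\textbf{Case 2: $L<14C\log_2\lambda$.}
The required saving $b=\ceil{L^2}$ is now $O((\lg\lg t)^2)$, so $b^2=O(w)$ and $2^{O(b^2)}=O(t)$. We use a simpler algorithm with bit queues as in~\cite{BT2010}. Leave the strings unsplit, form $O(1+k/b)$ groups by Lemma~\ref{lem:clusters} with $B=b$, and cut the text every $b$ positions. Let $\Gamma$ contain all occurrences, and regard every occurrence that crosses a cut as a token. Lemma~\ref{lem:correct} holds with the same proof, so the groups can communicate through reports as before.

Each group runs an Aho--Corasick automaton for its labels. Building all of them takes $O(m\lg b)=O(t)$ time. For each segment we compute, for every label, the $b$-bit mask of the positions where it ends. To do so, set one bit for the longest label ending at each position. Then, by decreasing length, OR the mask of each label into that of its longest proper suffix that is a label. This takes $O(b)$ amortized time.

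A transition with a label of length $d\geq1$ keeps a circular bit array that records at which of the last $d$ positions its start state was active. Intersecting at most $b$ consecutive bits of this array with the mask gives the ends of its active entering tokens, in constant time.

The local graph is described by the endpoints, the masks, and the values $\min\{d,b\}$ of $O(b)$ transitions. This description has $O(b^2)$ bits, and so does a set of vertices. One table, built in $2^{O(b^2)}$ time and shared by all groups, maps a description and a vertex set to the set of reachable vertices. We apply it at the start of the segment, and again after inserting the active port vertices of each position. This yields each report in constant time. At the end of the segment it yields all active vertices, from which we update the arrays in $O(b)$ time.

Each group thus spends $O(n+b)$ time. The total is $O(nk/b+n+t)$ time and $O(t)$ space.
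\end{proof}

\section{Very Long Strings}\label{sec:long}
In Lemma~\ref{lem:segment}, the only tables whose size has both a factor $\mu$ and a factor exponential in $y$ are those of the long matrices. To prove Theorem~\ref{thm:random}, we replace them using the following result.

\begin{lemma}[Larsen and Williams~\cite{LW2017}]\label{lem:omv}
There are a constant $0<\gamma\le1$ and a randomized algorithm with the following property. Given an $N\times N$ Boolean matrix and then $N$ vectors, it outputs each Boolean matrix-vector product before it reads the next vector. Its total time is $O(N^3/2^{\gamma\sqrt{\lg N}})$, and for every fixed input all products are correct with probability at least $2/3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If $m\le\sqrt n$, use Theorem~\ref{thm:main} with $t=n$. If $n$ is below a suitable constant, use Thompson's algorithm. Otherwise let $\lambda=\ceil{\lg(n+m)}=O(\lg m)$ and $y=\floor{\lg n/(2C)}$. Choose $X=2^{\Theta(\lg^2\lambda)}$ such that $X\geq\lambda^7$ and $2^{\gamma\sqrt{\lg X}}\geq\lambda^3$. Then~\eqref{eq:parameters} holds.

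We store the long matrices explicitly and cut them into $X\times X$ tiles, padded with zeros. For each tile we run $O(\lambda)$ independent copies of the algorithm of Lemma~\ref{lem:omv}, take the coordinatewise majority, and restart the copies after every $X$ vectors. A tile that receives $\rho$ vectors costs $O((\rho+X)X^2/\lambda^2)$ time. Until the first error, the vectors are those of the error-free execution, which do not depend on the random choices. There are $(n+m)^{O(1)}$ products in all. By the Chernoff and union bounds, the error probability is at most $1/(n+m)$ for a suitable number of copies.

Long matrices are used only when there are ports, and then there are $O(k/X)$ groups. A medium segment of length $\ell$ uses $O(\ell/X)$ tiles. The products therefore take $O(nk/\lambda^2)+mX^{O(1)}$ time in total.

The tables for the types take $O(2^{Cy}X^C)$ time per group, and hence $O(k\sqrt n\,X^C)$ in total. Comparing $X^C$ with $n^{1/4}$ shows that this is $O(kn^{3/4}+mX^{3C})$. All other preprocessing takes $mX^{O(1)}$ time, and the rest of the simulation takes $O(nk/y^2+n)$ time as before. Since $y=\Theta(\lg n)$ and $X=2^{O((\lg\lg m)^2)}$, the theorem follows.
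\end{proof}

\end{document}
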